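\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\Esq}{E_{\mathrm{sq}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
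\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\numberwithin{equation}{section}

\begin{document}

\title[Volume law or complete integrals of motion]{Eigenstates of Quantum Spin Systems:\\ Volume Law or Complete Integrals of Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that weakly entangled eigenstates force localization in quantum spin systems with exponentially decaying interactions and arbitrary stationary disorder, such as the XXZ ring in a random field. In every dimension and at every finite non-zero temperature, either the eigenstates satisfy a volume law or there is a complete set of quasi-local integrals of motion. For chains at infinite temperature the same holds with the volume law replaced by the bound $\frac1{50}\ln\ell$, and the logarithm is optimal. For chains, an area law also excludes transport of energy and magnetization.
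\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many-body localization (MBL) is commonly diagnosed in two ways. The static criterion asks that highly excited eigenstates satisfy an area law for the entanglement entropy \cite{BN}. The dynamical criterion asks for a complete set of quasi-local integrals of motion \cite{SPA,HNO} and for the absence of transport. Both are regarded as describing the same phase \cite{AABS}, but to our knowledge the general implications proved so far run in one direction only. An area law was derived from zero-velocity Lieb--Robinson bounds in \cite{FWBSE}, and from decay assumptions on the integrals of motion in \cite{Borgnia}. The converse problem, to show that an area law for the eigenstates prevents excitations from travelling, was posed in \cite{FWBSE}. In other words: must delocalization show up in the entanglement of eigenstates, and if so, how strongly?

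The XXZ chain in the Ising phase is the best understood interacting example. In a random field it is localized in the droplet band \cite{EKS,BW17} and in fixed energy intervals \cite{EK}. Its low-energy states obey area laws, in general with logarithmic corrections \cite{BW18,ARFS}. Without disorder, Fischbacher and Schulte \cite{FS} proved a logarithmic lower bound for droplet states on the ring, and they pointed out that such corrections appear to accompany delocalization quite generally. The available lower bounds, such as \cite{FS,MPS,KLW}, rely on a perturbative regime, on solvability or on translation symmetry. At positive energy density, MBL in the standard models is known only under an assumption on level spacings \cite{Imbrie,DHH,Borgnia}, and entanglement remains one of the main tools for locating it numerically.

In this paper we prove the implication from entanglement to localization, with no assumption on the spectrum or on the strength of the interaction and the disorder. If the eigenstates at a finite non-zero temperature have less than a volume law, then a complete set of integrals of motion exists. This holds in every dimension. At infinite temperature the threshold for chains is instead the logarithm: incompleteness costs at least $\frac1{50}\ln\ell$, and there are chains where it costs only $O(\ln\ell)$. Finally, a strict area law on a chain implies that the energy and the magnetization leaving an interval stay bounded in probability for all times.

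The proofs study the algebra $\cQ$ of observables that commute with every integral of motion. The purification of the thermal state contains a copy of $\cQ$, and decomposing the thermal state into eigenstates does not disturb this copy. If $\cQ$ is non-abelian, the copy is entangled with the spins, which yields a volume law. If $\cQ$ is abelian, the KMS condition prevents it from moving, unless the temperature is infinite. In that last case $\cQ$ can be a classical clock which is readable everywhere on the chain. We show that such a clock requires a fixed amount of entanglement on every length scale.

The paper is organized as follows.

Section \ref{sec:2} contains the model and the main results (Theorems \ref{thm:volume}, \ref{thm:log} and \ref{thm:transport}).

In Section \ref{sec:3} we pass to an ensemble of eigenstates in infinite volume, in the manner of the metastates of Aizenman and Wehr \cite{AW}, and we extend these states to the copy of $\cQ$.

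Section \ref{sec:4} proves the volume law by an argument of the type used for the monogamy of squashed entanglement \cite{KW}. A related link between entropy density and commutants, for pure states, was recently found by Liu and van Luijk \cite{LvL}.

Section \ref{sec:5} treats infinite temperature. The estimate there is a dimension-free relative of the no-broadcasting theorems for asymmetry \cite{LM,MS}. That a broken continuous symmetry produces a logarithm is familiar from field theory \cite{MG}.

Transport is bounded in Section \ref{sec:6}. The appendix proves the two auxiliary results that we need, which adapt arguments from \cite{Popa} and \cite{CLL,DPT}.

\section{Model and main results}\label{sec:2}

Let $d\ge1$ and $q\ge2$. For finite $X\subset\Z^d$ let $\cA_X:=\bigotimes_{x\in X}\C^{q\times q}$. Let $\cA$ be the norm closure of the union of these algebras, and let $\mathfrak S$ be its set of states with the weak$^*$ topology. We write $S(\psi,X)$ for the von Neumann entropy of the restriction of $\psi$ to $\cA_X$.

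Fix $a,C_0>0$. Let $\mathcal I$ be the set of all interactions $\Phi(X)=\Phi(X)^*\in\cA_X$ with
\begin{equation}\label{eq:decay}
\sup_{x\in\Z^d}\sum_{X\ni x}\e^{a\diam X}\|\Phi(X)\|\le C_0 .
\end{equation}
This set is compact and metrizable under termwise convergence. Each $\Phi\in\mathcal I$ generates a Heisenberg dynamics $\alpha_t$ on $\cA$. The disorder is described by an arbitrary translation invariant probability measure $\mathbb P$ on $\mathcal I$, which may be a point mass.

On the cube $\Lambda_L:=\{0,\dots,L-1\}^d$ we consider
\begin{equation}
H_L:=\sum_{X\subseteq\Lambda_L}\Phi(X)+W_L ,
\end{equation}
where $W_L$ is any self-adjoint boundary term supported within distance $\sqrt L$ of the complement of $\Lambda_L$. The XXZ ring in a bounded stationary field $(\omega_x)$ is the case $d=1$, $q=2$,
\begin{equation}
\Phi(\{x,x+1\})=\tfrac14-S^3_xS^3_{x+1}-\tfrac1\Delta\big(S^1_xS^1_{x+1}+S^2_xS^2_{x+1}\big),\qquad \Phi(\{x\})=\omega_xn_x ,
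\end{equation}
with $n_x:=\frac12-S_x^3$ and with $W_L$ the bond that closes the ring.

Let $\{\psi_{L,k}\}_k$ be any orthonormal eigenbasis of $H_L$, with eigenvalues $E_{L,k}$. We assume that $W_L$ and this basis depend measurably on $\Phi$. Fix $\beta\in\R$ and let $p_{L,k}$ be the Gibbs weights, proportional to $\e^{-\beta E_{L,k}}$. The mean entanglement entropy of a cube of side $\ell$ is
\begin{equation}
\mathcal S_L(\ell):=\E\bigg[\frac1{(L-\ell+1)^d}\sum_{x:\;x+\Lambda_\ell\subseteq\Lambda_L}\;\sum_kp_{L,k}\,S(\psi_{L,k},x+\Lambda_\ell)\bigg].
\end{equation}

We extend states on $\cA_{\Lambda_L}$ to $\cA$ by the normalized trace. Let $\varphi_L$ be the Gibbs state, and translate the pair $(\Phi,\varphi_L)$ so that a uniformly chosen site of $\Lambda_L$ becomes the origin. This gives a law on the compact space $\mathcal X:=\mathcal I\times\mathfrak S$. Throughout, $L\to\infty$ along a fixed sequence for which these laws converge, and we call the limit $\mathsf P$. For $\mathsf P$-almost every $\xi=(\Phi,\varphi)$, the state $\varphi$ is a $\beta$-KMS state of $\alpha$ (Lemma \ref{lem:ensemble}); for $\beta=0$ this means the trace. If $d=1$ or $\beta=0$, the KMS state is unique \cite[Thm.~6.2.47]{BR} and no subsequence is needed.

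Let $(\mathcal H_\xi,\pi_\xi,\Omega_\xi)$ be the GNS representation of $\varphi$ and $\cM_\xi:=\pi_\xi(\cA)''$. The elements of $\cM_\xi$ are the limits of bounded sequences of local observables in the thermal norm $\|A\|_\varphi:=\varphi(A^*A)^{1/2}$. The dynamics extends to $\cM_\xi$.

\begin{defi}\label{def:complete}
The algebra of \emph{quasi-local integrals of motion} is
\begin{equation}
\cN_\xi:=\{A\in\cM_\xi:\;\alpha_t(A)=A\text{ for all }t\in\R\}.
\end{equation}
A \emph{complete set} is a sequence of commuting projections in $\cN_\xi$ that generates a maximal abelian subalgebra of $\cM_\xi$. We say that \emph{the integrals of motion are complete} if a complete set exists for $\mathsf P$-almost every $\xi$.
\end{defi}

Thus every quasi-local observable that commutes with a complete set is a function of it. Conditioning $\varphi$ on the values of a complete set decomposes it into pure stationary states \cite[Ch.~4]{BR}. The model case is that of the dressed spins of \cite{SPA,HNO}. In general, $\cN_\xi$ is generated by the time averages of local observables, which are the integrals of motion used in \cite{CKVA}. Eigenprojections of $H_L$ and extensive charges do not count, and a mixing system has $\cN_\xi=\C1$.

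\begin{thm}\label{thm:volume}
Let $d\ge1$ and $\beta\ne0$. If the integrals of motion are not complete, then there is $s_0>0$ such that, for every choice of eigenbases and every $\ell\in\N$,
\begin{equation}
\liminf_{L\to\infty}\mathcal S_L(\ell)\ge s_0\,\ell^d .
\end{equation}
\end{thm}

When all eigenstates have equal weight, the threshold is different.

\begin{thm}\label{thm:log}
Let $d=1$ and $\beta=0$.
\begin{enumerate}[label=(\alph*)]
\item If $\mathbb P$ is ergodic and the integrals of motion are not complete, then there is $C<\infty$ such that, for every choice of eigenbases and every $\ell\in\N$,
\begin{equation}
\liminf_{L\to\infty}\mathcal S_L(\ell)\ge\frac1{50}\ln\ell-C .
\end{equation}
\item For $q=2$ there are an ergodic $\mathbb P$ and eigenbases such that the integrals of motion are not complete and $\mathcal S_L(\ell)\le C\ln\ell$ for all $2\le\ell\le L$.
\end{enumerate}
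\end{thm}

\begin{remark}
\begin{enumerate}[label=(\roman*)]
\item For the XXZ ring with any anisotropy and any field, a logarithmically corrected area law at a single $\beta\neq0$, uniform in $L$, already implies completeness at that $\beta$. Since $L\to\infty$ first, a set of eigenstates of vanishing weight may be disregarded.
\item We do not decide which alternative holds in a given model. Nor are the alternatives exclusive: for $\Phi=0$ every basis is an eigenbasis.
\item Quasi-locality is meant in the thermal norm, and we obtain no decay rate. Definition \ref{def:complete} is therefore weaker than the conclusions of \cite{Imbrie,DHH,Borgnia}.
\item The interaction in Theorem \ref{thm:log}(b) satisfies \eqref{eq:decay} but does not have finite range. The constant $1/50$ is not optimized.
\end{enumerate}
\end{remark}

Our last result concerns transport. For a finite interval $I$, let $G_I$ be either the energy $\sum_{X\subseteq I}\Phi(X)$ or a sum $\sum_{x\in I}g_x$ of translates of a self-adjoint one-site observable, such as the magnetization. In the second case we assume that all $\psi_{L,k}$ are eigenvectors of $G_{\Lambda_L}$.

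\begin{thm}\label{thm:transport}
Let $d=1$ and $\beta\in\R$. If $\sup_\ell\limsup_{L\to\infty}\mathcal S_L(\ell)<\infty$, then
\begin{equation}\label{eq:tight}
\lim_{\theta\to0}\;\sup_I\;\E\Big[\sup_{t\in\R}\big\|\alpha_t(\e^{i\theta G_I})-\e^{i\theta G_I}\big\|_\varphi^2\Big]=0 .
\end{equation}
\end{thm}

At $\beta=0$, the function $\theta\mapsto\varphi(\e^{-i\theta G_I}\alpha_t(\e^{i\theta G_I}))$ is the characteristic function of the change of $G_I$ between measurements at times $0$ and $t$. Hence \eqref{eq:tight} says that this change is tight, uniformly in $I$ and $t$. This excludes diffusion and also arbitrarily slow subdiffusion of the transferred quantity.

\section{Eigenstates in infinite volume}\label{sec:3}

\subsection{The limiting ensemble}

Let $\alpha^\Lambda$ be the dynamics generated by the terms $\Phi(X)$ with $X\subseteq\Lambda$. By the Lieb--Robinson bound \cite{NSY}, for $t$ in a bounded set, $X\subseteq\Lambda$ and $A\in\cA_X$,
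\begin{equation}\label{eq:LR}
\|\alpha_t(A)-\alpha^\Lambda_t(A)\|\le C|X|\e^{-c\dist(X,\Lambda^c)}\|A\| ,
\end{equation}
uniformly in $\Phi\in\mathcal I$. The same bound holds with $\alpha_t$ replaced by the dynamics of $H_L$, provided that $\Lambda\subseteq\Lambda_L$ avoids the support of $W_L$. In particular, $\alpha_t(A)$ is norm continuous in $\Phi$.

Choose $\Phi$ according to $\mathbb P$ and then $k$ with probability $p_{L,k}$. Translate the triple $(\Phi,\varphi_L,\psi_{L,k})$ so that a uniformly chosen site of $\Lambda_L$ becomes the origin. A \emph{limiting ensemble} is a weak limit point $\mu$ of the resulting laws on the compact space $\mathcal X\times\mathfrak S$. We write $z=(\xi,\psi)$ for the points of this space and put
\begin{equation}
s(\ell):=\E_\mu\,S(\psi,\Lambda_\ell).
\end{equation}

\begin{lemma}\label{lem:ensemble}
Every limiting ensemble $\mu$ has the following properties.
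\begin{enumerate}[label=(\roman*)]
\item It is translation invariant, and its marginal on $\mathcal X$ is $\mathsf P$.
\item Almost surely, $\varphi$ is a $\beta$-KMS state and $\psi\circ\alpha_t=\psi$ for all $t$.
\item $\E_\mu[\psi(A)\,|\,\xi]=\varphi(A)$ for all $A\in\cA$.
\item Along the subsequence defining $\mu$, we have $\mathcal S_L(\ell)\to s(\ell)$ for all $\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
A unit translation changes the finite-volume law by $O(1/L)$ in total variation, which gives (i).

With probability tending to one, the chosen site has distance at least $2\sqrt L$ from the complement of $\Lambda_L$. Hence every point in the support of $\mu$ is a limit of finite-volume triples with this property. Along such a sequence the translated finite-volume dynamics converge strongly to $\alpha$, by \eqref{eq:LR}. Invariance and the KMS condition pass to the limit \cite[Prop.~5.3.25]{BR}. This gives (ii).

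For continuous $f$, the identity $\E[f(\xi)\psi(A)]=\E[f(\xi)\varphi(A)]$ holds for every $L$, which gives (iii). Finally, (iv) holds because $S(\cdot,\Lambda_\ell)$ is continuous.
\end{proof}

By (iv) and compactness, it suffices to prove lower bounds on $s(\ell)$ that do not depend on $\mu$.

\subsection{Extending the eigenstates}

It is convenient to treat all $\xi$ at once. The state $A\mapsto\int\varphi(A(\xi))\,\dd\mathsf P$ on $C(\mathcal X,\cA)$ is a KMS state for the fiberwise dynamics. Its GNS space, vector and von Neumann algebra are
\begin{equation}
\mathcal H=\int^\oplus\mathcal H_\xi\,\dd\mathsf P,\qquad\Omega=\int^\oplus\Omega_\xi\,\dd\mathsf P,\qquad\cM=\int^\oplus\cM_\xi\,\dd\mathsf P .
\end{equation}
We suppress the representation in the notation. The vector $\Omega$ is cyclic and separating. The dynamics is implemented by unitaries $U_t$ with $U_t\Omega=\Omega$. The modular conjugation $J$ commutes with $U_t$ and satisfies $J\cM J=\cM'$. Define
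\begin{equation}
\cN:=\{A\in\cM:\;\alpha_t(A)=A\text{ for all }t\},\qquad\cQ:=\cN'\cap\cM .
\end{equation}
The algebra $\cQ$ is invariant under $\alpha$.

\begin{lemma}\label{lem:criterion}
If $\cQ\subseteq\cN$, then the integrals of motion are complete.
\end{lemma}
\begin{proof}
We have $\cN=\cM\cap\{U_t:t\in\mathbb Q\}'$. Commutants and countable intersections of decomposable algebras can be computed fiberwise \cite[Sec.~IV.8]{Tak}. Hence $\cN_\xi'\cap\cM_\xi\subseteq\cN_\xi$ almost surely. By the KMS condition, $\varphi(AB)=\varphi(BA)$ for $A\in\cN_\xi$ and $B\in\cM_\xi$. Now Lemma \ref{lem:popa} applies.
\end{proof}

The next lemma is the only place where stationarity of the eigenstates enters the proof of Theorem \ref{thm:volume}.

\begin{lemma}[extension lemma]\label{lem:extension}
Let $\cO\subseteq J\cQ J$ be a separable unital $C^*$-algebra and $\mu$ a limiting ensemble. There is a measurable family of states $\tilde\psi=\tilde\psi_z$ on $\cO\otimes\cA$ such that, almost surely, $\tilde\psi$ restricts to $\psi$ on $\cA$ and
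\begin{equation}\label{eq:bary}
\E_\mu\big[\tilde\psi(Y\otimes A)\,\big|\,\xi\big]=\langle\Omega_\xi,Y_\xi A\Omega_\xi\rangle\qquad(Y\in\cO,\;A\in\cA).
\end{equation}
If $\Ad U_t$ leaves $\cO$ invariant and has norm continuous orbits on it, then $\tilde\psi$ is almost surely invariant under $\Ad U_t\otimes\alpha_t$ for all $t$.
\end{lemma}
\begin{proof}
Let $f\ge0$ be a bounded Borel function of $z$. By Lemma \ref{lem:ensemble}(iii), the positive functional $A\mapsto\int f\,\psi(A(\xi))\,\dd\mu$ on $C(\mathcal X,\cA)$ is dominated by $\|f\|_\infty\langle\Omega,\cdot\,\Omega\rangle$. Hence there is a unique positive $\kappa(f)\in\cM'$ with
\begin{equation}
\int f\,\psi(A(\xi))\,\dd\mu=\langle\Omega,\kappa(f)A\Omega\rangle .
\end{equation}
The left-hand side is invariant under $\alpha_t$. By uniqueness, $\kappa(f)$ commutes with $U_t$. Therefore $J\kappa(f)J\in\cN$, and so $\kappa(f)$ commutes with $J\cQ J$.

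It follows that $Y\otimes A\mapsto\langle\Omega,\kappa(f)YA\Omega\rangle$ is a positive functional on $\cO\otimes\cA$. It is additive in $f$ and has norm $\int f\,\dd\mu$. The Radon--Nikodym theorem, applied on a countable dense $*$-subalgebra, gives states $\tilde\psi$ with
\begin{equation}\label{eq:RN}
\int f\,\tilde\psi(Y\otimes A)\,\dd\mu=\langle\Omega,\kappa(f)YA\Omega\rangle .
\end{equation}
The choice $Y=1$ shows that $\tilde\psi$ extends $\psi$. If $g$ depends only on $\xi$, then $\kappa(gf)=g\kappa(f)$. This gives \eqref{eq:bary}, and it shows that \eqref{eq:RN} also holds for $A\in C(\mathcal X,\cA)$. The right-hand side of \eqref{eq:RN} does not change when $Y$ and $A$ are conjugated by $U_t$. This proves invariance for rational $t$, and then for all $t$ by continuity.
\end{proof}

\section{Estimating the entropy density}\label{sec:4}

\subsection{Entanglement with the commutant}

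We write $S(B|C):=S(BC)-S(C)$ and $I(B:O|C):=S(B|C)-S(B|CO)$. For disjoint systems $B,C,C',O$, weak monotonicity states that $S(B|CO)+S(B|C')\ge0$. Equivalently,
\begin{equation}\label{eq:WM}
I(B:O|C)\le S(B|C)+S(B|C').
\end{equation}
The squashed entanglement $\Esq(B:O)$ of a state is the infimum of $\frac12I(B:O|C)$ over all its extensions. In finite dimensions it is convex \cite{CW} and continuous \cite{AF}, and it vanishes only on separable states \cite{BCY}.

In the next two lemmas, $O$ denotes an additional qubit.

\begin{lemma}\label{lem:monogamy}
Let $\tilde\psi$ be a measurable family of states on $\C^{2\times2}\otimes\cA$ that extend $\psi$, and let $B$ be a cube of side $b$. Then, for all $\ell$,
\begin{equation}
s(\ell)\ge(\ell/b)^d\;\E_\mu\,\Esq(B:O)_{\tilde\psi}.
\end{equation}
\end{lemma}
\begin{proof}
Tile $\Lambda_{b\ell}$ by translates $B_1,\dots,B_{\ell^d}$ of $B$. Let $B_{<j}$ and $B_{>j}$ be the unions of the earlier and the later tiles. The chain rule, applied in both orders, gives
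\begin{equation}
2s(b\ell)=\sum_j\E_\mu\big[S(B_j|B_{<j})+S(B_j|B_{>j})\big].
\end{equation}
Each term involves only $\psi$, so by translation invariance we may move $B_j$ to $B$. By \eqref{eq:WM} for $\tilde\psi$, the term is then at least $2\,\E_\mu\Esq(B:O)$. Finally, $s(b\ell)\le b^ds(\ell)$ by subadditivity.
\end{proof}

Every non-abelian von Neumann algebra contains a partial isometry $v\ne0$ with $v^2=0$. For any partial isometry with $v^2=0$, the assignment
\begin{equation}
\iota_v(e_{11})=v^*v,\quad\iota_v(e_{21})=v,\quad\iota_v(e_{12})=v^*,\quad\iota_v(e_{22})=1-v^*v
\end{equation}
on matrix units defines a unital completely positive map on $\C^{2\times2}$.

\begin{lemma}\label{lem:entangled}
Let $\pi$ be a representation of $\cA$ with a cyclic unit vector $\Psi$. Let $v\in\pi(\cA)'$ be a non-zero partial isometry with $v^2=0$. Then the state
\begin{equation}
\chi(Y\otimes A):=\langle\Psi,\iota_v(Y)\pi(A)\Psi\rangle
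\end{equation}
satisfies $\Esq(B:O)_\chi>0$ for some cube $B$.
\end{lemma}
\begin{proof}
On the range of $v^*v+vv^*$, the maps $\iota_v$ and $\pi$ define a unital representation of the matrix algebra $\C^{2\times2}\otimes\cA_{\{0\}}$. Some unit vector therefore induces a pure entangled state on this algebra. Entangled states form an open set and $\Psi$ is cyclic. So there are a cube $B\ni0$ and $F\in\cA_B$ such that $Y\otimes A\mapsto\chi(Y\otimes F^*AF)$ is an entangled state. This is impossible if $\chi$ is separable on $\C^{2\times2}\otimes\cA_B$.
\end{proof}

\begin{prop}\label{prop:nonabelian}
Let $\beta\in\R$. If $\cQ$ is not abelian, then there is $s_0>0$ such that $s(\ell)\ge s_0\ell^d$ for all $\ell$ and all limiting ensembles.
\end{prop}
\begin{proof}
Choose a non-zero partial isometry $v\in J\cQ J$ with $v^2=0$, and put
\begin{equation}
\chi_\xi(Y\otimes A):=\langle\Omega_\xi,\iota_{v_\xi}(Y)A\Omega_\xi\rangle .
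\end{equation}
We have $v_\xi\ne0$ with positive probability, and there are countably many cubes. By Lemma \ref{lem:entangled}, some cube $B$ satisfies
\begin{equation}
s_0:=\frac1{|B|}\int\Esq(B:O)_{\chi_\xi}\,\dd\mathsf P>0 .
\end{equation}
This number does not depend on $\mu$.

Apply Lemma \ref{lem:extension} to the algebra generated by $1$ and $v$, and compose the resulting states with $\iota_v$. We obtain extensions of $\psi$ to $\C^{2\times2}\otimes\cA$ whose conditional mean given $\xi$ is $\chi_\xi$. By Jensen's inequality, their mean squashed entanglement is at least $|B|s_0$. Lemma \ref{lem:monogamy} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:volume}}

\begin{proof}
By Proposition \ref{prop:nonabelian} and Lemma \ref{lem:criterion}, it suffices to show that $\cQ\subseteq\cN$ whenever $\cQ$ is abelian. This is a standard consequence of the KMS condition.

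Let $A\in\cQ$. There is a bounded continuous function $F$ on the closed strip between $\R$ and $\R+i\beta$, analytic in its interior, such that
\begin{equation}
F(t)=\langle\Omega,A^*\alpha_t(A)\Omega\rangle,\qquad F(t+i\beta)=\langle\Omega,\alpha_t(A)A^*\Omega\rangle .
\end{equation}
Both $A^*$ and $\alpha_t(A)$ belong to $\cQ$, so the two boundary values agree. Since $\beta\ne0$, the function $F$ extends periodically to a bounded entire function, and hence it is constant. Thus $\alpha_t(A)\Omega=A\Omega$. As $\Omega$ is separating, $A\in\cN$.
\end{proof}

\section{Estimating the entropy at infinite temperature}\label{sec:5}

In this section $d=1$ and $\beta=0$. Then $\cM=L^\infty(\mathbb P)\mathbin{\bar\otimes}\mathcal R$, where $\mathcal R$ is the weak closure of $\cA$ in the trace representation. We write $\tau$ for the trace on $\cM$.

\subsection{A classical clock}

Assume the hypotheses of Theorem \ref{thm:log}(a). By Proposition \ref{prop:nonabelian} we may assume that $\cQ$ is abelian. By Lemma \ref{lem:criterion} we have $\cQ\not\subseteq\cN$.

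By smearing a countable generating set of $\cQ$ in time, we obtain a separable, weakly dense, $\alpha$-invariant unital $C^*$-subalgebra with norm continuous orbits. We write it as $C(\cY)$ with $\cY$ compact and metrizable. Then $\alpha_t(g)=g\circ T_t$ for a continuous flow $T$, and $\cQ=L^\infty(\cY,m)$ for an invariant probability measure $m$.

\begin{lemma}\label{lem:moving}
The set of fixed points of $T$ has measure zero.
\end{lemma}
\begin{proof}
Its indicator function is the largest projection $P\in\cQ$ with $P\cQ\subseteq\cN$. The lattice translations act on $\cM$ and commute with $\alpha$, so they fix $P$. The translates of any vector orthogonal to $L^2(\mathbb P)\otimes1$ converge weakly to zero. Hence $P\in L^\infty(\mathbb P)$, and $P\in\{0,1\}$ by ergodicity. Since $\cQ\not\subseteq\cN$, we have $P=0$.
\end{proof}

We shall read the clock $y\in\cY$ at three different times $\bt=(t_1,t_2,t_3)$. Put
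\begin{equation}
u_1:=t_2-t_3,\qquad u_2:=t_3-t_1,\qquad u_3:=t_1-t_2 ,
\end{equation}
and for $0<\sigma\le1$ consider the triangle
\begin{equation}
\triangle:=\{\bt:\;t_1+t_2+t_3=0,\;\;u_1,u_2,u_3\ge-\sigma\}.
\end{equation}
Divide $\triangle$ into four congruent triangles by joining the midpoints of its sides, and iterate. Let $c_j=c_j(\bt)$ be the one among the $4^j$ triangles of generation $j$ that contains $\bt$.

\begin{lemma}\label{lem:clock}
For every $\epsilon>0$ there is $\sigma$ with the following property. Let $y$ have law $m$, and let $\bt$ be independent of $y$ and uniform on $\triangle$. For every $K\in\N$ there is a finite Borel partition $\cP$ of $\cY$ such that $c_K$ can be guessed, with error probability at most $\epsilon$, from the three cells
\begin{equation}
p_i:=\cP(T_{t_i}y),\qquad i=1,2,3 .
\end{equation}
\end{lemma}
\begin{proof}
Let $\cY_\sigma$ be the Borel set of all $y$ with $T_uy\ne y$ for $0<|u|\le3\sigma$. As $\sigma\downarrow0$, these sets increase to the complement of the fixed points. By Lemma \ref{lem:moving} we can choose $\sigma$ with $m(\cY_\sigma)>1-\epsilon/2$.

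Each $u_k$ ranges over an interval of length $3\sigma$. Therefore the map $(y,\bt)\mapsto(T_{t_1}y,T_{t_2}y,T_{t_3}y)$ is injective on $\cY_\sigma\times\triangle$. By the Lusin--Souslin theorem, $c_K$ is a Borel function of the image on this set. Martingale convergence along a refining sequence of partitions that generates the Borel sets of $\cY$ gives the claim.
\end{proof}

\subsection{Reading the clock in three blocks}

Fix $\epsilon,\sigma,K,\cP$ as in Lemma \ref{lem:clock}, and let $\mu$ be a limiting ensemble. We identify $g\in\cQ$ with $Jg^*J$. Lemma \ref{lem:extension} then gives invariant states $\tilde\psi$ on $C(\cY)\otimes\cA$. They describe a classical variable $y$, with overall law $m$, which is correlated with the spins.

Let $I_1,\dots,I_{12}$ be consecutive intervals of $r$ sites each, with the origin in the middle of $I_6$. Define three blocks and their neighborhoods by
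\begin{equation}
X_1:=I_2,\quad X_2:=I_6,\quad X_3:=I_{10},\qquad V_i:=I_{4i-3}\cup I_{4i-2}\cup I_{4i-1},
\end{equation}
and put $X:=X_1\cup X_2\cup X_3$ and
\begin{equation}
\delta:=2\big(s(6r)-s(r)\big).
\end{equation}
Our aim is to bound $\delta$ from below by an absolute constant.

We evolve the $i$-th block for the time $t_i$, that is, we apply $\gamma_\bt:=\alpha^{V_1}_{t_1}\otimes\alpha^{V_2}_{t_2}\otimes\alpha^{V_3}_{t_3}$. For $\bt\in\R^3$ let $\rho_\bt$ be the state of $(p_1,p_2,p_3,X)$ given by
\begin{equation}
\rho_\bt(f\otimes A):=\tilde\psi\big(f(p_1,p_2,p_3)\otimes\gamma_\bt(A)\big),\qquad A\in\cA_X .
\end{equation}
Until the end of the proof, all entropies are conditioned on $z$, that is, averaged over $\mu$. The symbol $o(1)$ denotes terms that vanish as $r\to\infty$, uniformly in $\mu$ and in bounded $\bt$.

\begin{lemma}\label{lem:blocks}
Let $\{i,j,k\}=\{1,2,3\}$.
\begin{enumerate}[label=(\roman*)]
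\item For $\bt\in\triangle$, the restriction of $\rho_\bt$ to $X_iX_j$ depends only on $u_k$, up to an error $Cr\e^{-cr}$ in trace norm.
\item For $\bt\in\triangle$, we have $I(X_i:X_j|X_k)_{\rho_\bt}\le\delta+o(1)$.
\item If $\bt$ is averaged over $\triangle$, then $S(p_1p_2p_3|X)\le2\delta+o(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A\in\cA_X$ with $\|A\|\le1$. By \eqref{eq:LR}, the observable $\gamma_\bt(A)$ is supported within distance $r/2$ of $X$, up to an error $Cr\e^{-cr}$. On such observables $\gamma_{(t,t,t)}$ and $\alpha_t$ agree up to an error of the same form. Since $\tilde\psi$ is invariant, we obtain
\begin{equation}\label{eq:cov}
\|\rho_{\bt+(t,t,t)}-\rho_\bt\|_1\le Cr\e^{-cr}
\end{equation}
for bounded $t$ and $\bt$. This proves (i). The dimension of the system is $|\cP|^3q^{3r}$, so by Fannes' inequality such errors change entropies by $o(1)$.

Let $B$ be a union of five consecutive intervals $I_n$, and let $C$ be one of the two adjacent intervals. Let $O$ be any system disjoint from $B$ and from both adjacent intervals. Then \eqref{eq:WM} and translation invariance give
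\begin{equation}\label{eq:flat}
I(B:O|C)_{\tilde\psi}\le\delta .
\end{equation}
We use this with
\begin{equation}
(B,C,O)=(I_3\cup\dots\cup I_7,X_1,V_3),\quad(I_7\cup\dots\cup I_{11},X_2,V_1),\quad(I_5\cup\dots\cup I_9,X_3,V_1).
\end{equation}
It follows that $I(V_i:V_j|X_k)_\psi\le\delta$ in all three cases. By \eqref{eq:cov} we may assume in (ii) that $t_k=0$. The state on $X$ then arises from $\psi$ by channels $V_i\to X_i$ and $V_j\to X_j$. Data processing gives (ii).

For (iii), we have $S(p_1p_2p_3|X)\le\sum_iS(p_i|X_i)$. By \eqref{eq:cov}, each term equals $S(p|X_i)_{\tilde\psi}+o(1)$, where $p:=\cP(y)$. The first and third choices of $(B,C)$ above have $B\supseteq X_2$. Using them in \eqref{eq:flat} with $O=p$ gives
\begin{equation}
S(p|X_i)\le S(p|X_2)+\delta\qquad(i=1,3).
\end{equation}
It remains to show that $S(p|X_2)=o(1)$. Regard the cells $P\in\cP$ as projections in $\cM$, and let $E_r$ be the trace-preserving conditional expectation onto $L^\infty(\mathbb P)\otimes\cA_{X_2}$. For each $\Phi$, the operators $E_r(P)$ form a measurement on $X_2$. By \eqref{eq:bary}, its outcome agrees with $p$ with probability $\sum_P\tau(P\,E_r(P))$. This number does not depend on $\mu$ and tends to one. Fano's inequality finishes the proof.
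\end{proof}

If $\delta$ were small, Lemma \ref{lem:blocks} would make $u_1,u_2,u_3$ almost pairwise independent given $X$. Lemma \ref{lem:young} shows that this is impossible for continuous real variables with sum zero.

\begin{proof}[Proof of Theorem \ref{thm:log}(a)]
Let $D$ be a triangle of generation $j<K$, let $D_0$ be its central child, and put
\begin{equation}
h_D:=S(c_{j+1}|X,\,c_j=D).
\end{equation}
The union of $D_0$ with one of the three other children is a parallelogram $R$ on which $u_1$ and $u_2$ are independent. In the following, a subscript indicates the set on which $\bt$ is uniformly distributed. By the chain rule, independence and Lemma \ref{lem:blocks}(i), (ii),
\begin{equation}\label{eq:rhombus}
\begin{split}
I_R(u_1:u_2|X)&\le I_R(u_1X_2:u_2X_1|X_3)\\
&=S_R(X_2X_3|u_1)+S_R(X_1X_3|u_2)-S_R(X_3)-S_R(X|\bt)\\
&\le I_R(X_1:X_2|X_3,\bt)+o(1)\le\delta+o(1).
\end{split}
\end{equation}
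Here we also used $S_R(X_3)\ge S_R(X_3|\bt)$.

Let $\chi$ be the indicator of $D_0$. The set $D_0$ is half of $R$, and $R$ is half of $D$. Hence $S_R(\chi|X)\le2h_D$, and
\begin{equation}
\begin{split}
\tfrac12I_{D_0}(u_1:u_2|X)&\le I_R(u_1:u_2|X,\chi)\\
&\le I_R(u_1:u_2|X)+S_R(\chi|X)\le\delta+2h_D+o(1).
\end{split}
\end{equation}
The same bound holds for the pairs $(u_2,u_3)$ and $(u_3,u_1)$, by using the other two children. We add the three bounds and apply Lemma \ref{lem:young} on $D_0$. This gives
\begin{equation}\label{eq:triangle}
\tfrac34\ln\tfrac43\le3\delta+6h_D+o(1).
\end{equation}

Now average over the triangles $D$ of generation $j$ and then over $j=0,\dots,K-1$. By the chain rule, the average of $h_D$ is $S(c_K|X)/K$. By Lemma \ref{lem:clock}, Fano's inequality and Lemma \ref{lem:blocks}(iii),
\begin{equation}
S(c_K|X)\le S(c_K|p_1p_2p_3)+S(p_1p_2p_3|X)\le\ln2+\epsilon K\ln4+2\delta+o(1).
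\end{equation}
Therefore
\begin{equation}
\tfrac34\ln\tfrac43\le\Big(3+\frac{12}K\Big)\delta+6\epsilon\ln4+\frac{6\ln2}K+o(1).
\end{equation}
We have $\frac18\ln\frac43>0.0359>\frac1{50}\ln6$. Choosing $\epsilon$ small and $K$ large, we find $r_0$, independent of $\mu$, such that
\begin{equation}
s(6r)-s(r)=\frac\delta2\ge\frac{\ln6}{50}\qquad\text{for all }r\ge r_0 .
\end{equation}
The function $s$ is non-negative and, by strong subadditivity, concave on $\N$. Hence it is non-decreasing. Iterating the last bound gives $s(\ell)\ge\frac1{50}\ln\big(\ell/(6r_0)\big)$ for all $\ell$.
\end{proof}

\subsection{Optimality of the logarithm}

We now construct a chain that carries a clock at logarithmic cost.

\begin{proof}[Proof of Theorem \ref{thm:log}(b)]
\emph{Blocks.} A block of level $1$ consists of $64$ sites, called its reservoir. A block of level $k\ge2$ consists of $2^k$ consecutive blocks of level $k-1$, its children, followed by a reservoir of $64^k$ sites. The lengths satisfy $\ell_k\ge2^{k^2/2}$, so $\sum_k64^k/\ell_k<\infty$. The usual rank-one cutting and stacking construction gives a stationary ergodic random arrangement of blocks on $\Z$. In it, every site lies in exactly one reservoir and every block has a parent. A block of level $k$ begins at a given site with probability at most $1/\ell_k$.

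\emph{Coordinates.} The configurations of $n$ spins can be partitioned into $\binom n{\lfloor n/2\rfloor}\le2^n/\sqrt n$ chains, in each of which consecutive elements differ by one additional down-spin \cite{BTK}. Fix such a partition for each reservoir size. For a block $v$ of level $k$, let $j_v$ be the number of down-spins in its reservoir. Define integers $m_v$ and $0\le i_v<2^k$ recursively by
\begin{equation}\label{eq:coords}
j_v=2^km_v+i_v-\sum_{c\text{ child of }v}i_c .
\end{equation}
A configuration of a block is determined by the chains and the numbers $m_v,i_v$ of all its sub-blocks, including itself.

Call $v$ \emph{regular} if its chain contains every value \eqref{eq:coords} that arises when $i_v$ and the $i_c$ vary. This depends only on the chain and on $m_v$. All these values lie within $4^k$ of $j_v$. Hence $v$ is irregular for a fraction at most $2\cdot4^k/8^k=2^{1-k}$ of the configurations.

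\emph{The interaction.} Let $v$ have level $k$ and parent $w$. If both are regular, let $Z_v$ replace $i_v$ by $i_v+1$ modulo $2^k$ and keep all other coordinates. Otherwise let $Z_v$ act as the identity. The $Z_v$ are commuting unitaries, $Z_v$ is supported in $w$, and it preserves $j_v+j_w$ and hence the number of down-spins. Let $B_v$ be a self-adjoint contraction that generates the same algebra as $Z_v$. We take the interaction with formal Hamiltonian
\begin{equation}
\sum_xn_x+\sum_v\lambda_vB_v ,
\end{equation}
where the $\lambda_v$ are independent and uniform on $[0,4^{-k}\e^{-\ell_{k+1}}]$. It satisfies \eqref{eq:decay} with $a=1$, and its law is ergodic. We put $W_L=0$.

\emph{Incompleteness.} Clearly $Z_v\in\cN_\xi$. On $L^2(\mathcal R)$, the generator of the dynamics has the form $\mathcal L+\lambda_v\ad B_v$, where $\mathcal L$ commutes with $\ad B_v$ and does not depend on $\lambda_v$. Suppose that an integral of motion does not commute with $B_v$. Then $-\lambda_v\nu$ is an eigenvalue of $\mathcal L$ for some non-zero eigenvalue $\nu$ of $\ad B_v$. This has probability zero. So, almost surely, every $Z_v$ commutes with $\cN_\xi$.

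Let $R_v$ move the reservoir of $v$ one step up its chain, and let it vanish at the top. We have $R_v=Z_vR_w$ on all configurations in which $v$ and $w$ are regular and neither $i_v$ nor $i_w$ is maximal. Given that $v$ is regular, $i_v$ is uniformly distributed. Hence
\begin{equation}
\|R_v-Z_vR_w\|_\varphi^2\le C2^{-k}.
\end{equation}
Let $v_k$, $k\ge k_0$, be the blocks containing the origin. Then the contractions
\begin{equation}
A_k:=Z_{v_{k_0}}\cdots Z_{v_{k-1}}R_{v_k}
\end{equation}
converge in $\|\cdot\|_\varphi$ to some $A\in\cM_\xi$ with $\|A\|_\varphi=1$. The reservoirs of the $v_k$ move to infinity. For $N\in\cN_\xi$ we therefore have $\|[A_k,N]\|_\varphi=\|[R_{v_k},N]\|_\varphi\to0$. Thus $A$ commutes with $\cN_\xi$, and in particular with all $B_v$. Since $A$ adds one down-spin, $\alpha_t(A)=\e^{it}A$. If a complete set existed, $A$ would be a function of it and hence conserved. So there is none.

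\emph{Entanglement.} Given a configuration in $\Lambda_L$, call $v$ active if its parent lies in $\Lambda_L$ and both are regular. We obtain an eigenbasis of $H_L$ by taking the discrete Fourier transform in each active variable $i_v$. Every eigenvector is a sum over the active variables with a product amplitude. The configuration of each reservoir in this sum is given by \eqref{eq:coords}.

Let $I\subseteq\Lambda_L$ be an interval of length $\ell$, and let $K$ be the level of the smallest block containing it. Call a block \emph{cut} if it is this smallest block, or if it has level less than $K$ and meets both $I$ and $I^c$. There are at most two cut blocks on each level. For each cut block $v$ we fix three integers, counting active variables only: $i_v$, the sum of the $i_c$ over the children inside $I$, and the sum over the children outside $I$. On level $k$ there are at most $2^{5k}$ choices for each cut block.

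Once these integers are fixed, the reservoirs of the cut blocks are in fixed configurations. Each remaining variable affects only one side of $I$, and so does each constraint. The corresponding part of the eigenvector is therefore a product vector. Bounding the entropy by the logarithm of the Schmidt rank gives $S(\psi_{L,k},I)\le10K^2$ for every eigenvector. Finally,
\begin{equation}
\mathbb P(K>k)\le\frac\ell{\ell_k}+\sum_{j>k}\frac{64^j}{\ell_j}.
\end{equation}
Since $\ell_k\ge2^{k^2/2}$, this yields $\E K^2\le C\ln\ell$ for $\ell\ge2$.
\end{proof}

\section{Estimating the transport}\label{sec:6}

Assume the hypotheses of Theorem \ref{thm:transport}, and fix a limiting ensemble $\mu$. Then $\sup_\ell s(\ell)<\infty$. By Fatou's lemma, almost surely and for every $x$, the entropies of $\psi$ on $[-n,n]$, on $(x,n]$ and on $[-n,x)$ each have a finite lower limit as $n\to\infty$.

Let $\gamma_\theta$ be the automorphism group generated by $G$. It is $\alpha_\theta$ in the case of the energy and an on-site rotation otherwise. Almost surely $\psi$ is $\gamma$-invariant. We write $\gamma^{>x}$ and $\gamma^{<x}$ for the groups generated by the terms supported in the respective half-lines.

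\subsection{The structure of area law states}

\begin{lemma}\label{lem:pure}
Almost surely, $\psi=\sum_jw_j\psi_j$ is a countable convex combination of mutually disjoint pure states, each of which is $\alpha$-invariant.
\end{lemma}
\begin{proof}
Let $\pi_\psi$ be the GNS representation of $\psi$. If $\int^\oplus\pi_\psi(\cA)'\,\dd\mu$ were non-abelian, it would contain a non-zero partial isometry $v$ with $v^2=0$. Lemmas \ref{lem:entangled} and \ref{lem:monogamy} would then force $s$ to grow linearly. Hence $\pi_\psi(\cA)'$ is almost surely abelian, and so it equals the center of $\pi_\psi(\cA)''$.

A finite partition of unity in the center decomposes $\psi$ into disjoint states. Their restrictions to $[-n,n]$ become perfectly distinguishable as $n\to\infty$. By Holevo's bound, the Shannon entropy of their weights is at most $\liminf_nS(\psi,[-n,n])$. This bound is finite and does not depend on the partition, so the center is atomic. Its atoms give the pure states $\psi_j$. A continuous one-parameter group fixes each atom, so the $\psi_j$ are invariant.
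\end{proof}

The next lemma is a form of Matsui's observation \cite{Matsui} that bounded entropy decouples the two half-lines.

\begin{lemma}\label{lem:split}
Put $\eta^+_x(\theta):=\|\psi\circ\gamma^{>x}_\theta-\psi\|$ and $\eta^-_x(\theta):=\|\psi\circ\gamma^{<x}_\theta-\psi\|$. Then $\E_\mu\eta^\pm_x(\theta)$ does not depend on $x$ and tends to zero as $\theta\to0$.
\end{lemma}
\begin{proof}
By translation invariance and dominated convergence, it suffices to prove almost sure convergence. We treat $\eta_x^+$. Choose $S>0$ such that $S(\psi,(x,n])\le S$ for infinitely many $n$, and consider only such $n$. Let $\epsilon>0$ and $k:=\lceil\e^{S/\epsilon}\rceil$.

Let $e_1,e_2,\dots$ be the eigenvectors of the density matrix on $(x,n]$ with eigenvalue at least $1/k$, and let $P_n$ project onto their span. There are at most $k$ of them, and $\psi(1-P_n)\le\epsilon$. Hence $\|\psi-\psi(P_n\cdot P_n)\|\le2\sqrt\epsilon$. For $A$ supported in $(-\infty,x]$ and $B\in\cA_{(x,n]}$,
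\begin{equation}
\psi\big(P_n(A\otimes B)P_n\big)=\sum_{i,j}f_{ij}(A)\,g_{ij}(B),
\end{equation}
where $f_{ij}(A):=\psi(A\otimes|e_i\rangle\langle e_j|)$ and $g_{ij}(B):=\langle e_i,Be_j\rangle$. These functionals satisfy $\|f_{ij}\|\le1$ and $|g_{ij}(B)|^2\le k\,\psi(B^*B)$.

We pass to weak limit points as $n\to\infty$. Then $\psi$ lies within $2\sqrt\epsilon$ of a finite sum $\sum f_{ij}\otimes g_{ij}$ whose factors obey the same bounds. By the Riesz lemma, each $g_{ij}$ is a matrix element of $\pi_\psi$.

The decoupled group $\gamma^{<x+1}\otimes\gamma^{>x}$ is a bounded perturbation of $\gamma$. It is therefore implemented in $\pi_\psi$ by a strongly continuous unitary group. Hence $\|g_{ij}\circ\gamma^{>x}_\theta-g_{ij}\|\to0$, and $\limsup_{\theta\to0}\eta_x^+(\theta)\le4\sqrt\epsilon$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:transport}}

\begin{proof}
Let $I=[x,y]$ and $W:=\e^{i\theta G_I}$. By \eqref{eq:decay}, the terms that cross the two ends of $I$ have uniformly bounded total norm. So the automorphism $\gamma^{<x}_\theta\otimes\Ad W\otimes\gamma^{>y}_\theta$ differs from $\gamma_\theta$ by at most $C|\theta|$ in norm. Since $\psi$ is $\gamma$-invariant,
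\begin{equation}\label{eq:AdW}
\|\psi\circ\Ad W-\psi\|\le C|\theta|+\eta^-_x(\theta)+\eta^+_y(\theta).
\end{equation}
The states $\psi_j$ of Lemma \ref{lem:pure} are pure and disjoint, and $W$ is local. Therefore
\begin{equation}
\|\psi\circ\Ad W-\psi\|=2\sum_jw_j\big(1-|\psi_j(W)|^2\big)^{1/2}\ge2\sum_jw_j\big(1-|\psi_j(W)|^2\big).
\end{equation}
On the other hand, the invariance of $\psi_j$ gives, for every $t$,
\begin{equation}
\|\alpha_t(W)-W\|^2_{\psi_j}\le4\|W-\psi_j(W)\|_{\psi_j}^2=4\big(1-|\psi_j(W)|^2\big).
\end{equation}
Thus $\sup_t\|\alpha_t(W)-W\|_\psi^2$ is at most twice the right-hand side of \eqref{eq:AdW}. By Lemma \ref{lem:ensemble}(iii),
\begin{equation}
\E\Big[\sup_t\|\alpha_t(W)-W\|_\varphi^2\Big]\le2C|\theta|+2\,\E_\mu\big[\eta_0^-(\theta)+\eta^+_0(\theta)\big].
\end{equation}
This bound does not depend on $I$, and it tends to zero by Lemma \ref{lem:split}.
\end{proof}

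\appendix
\section{}

\subsection{Maximal abelian subalgebras}

The following argument is due to Popa \cite{Popa}. We include it in the form that we need.

\begin{lemma}\label{lem:popa}
Let $\cM$ be a von Neumann algebra with separable predual and a faithful normal state $\varphi$. Let $\cN$ be a von Neumann subalgebra such that $\varphi(AB)=\varphi(BA)$ for $A\in\cN$, $B\in\cM$, and such that $\cN'\cap\cM\subseteq\cN$. Then $\cN$ contains a maximal abelian subalgebra of $\cM$.
\end{lemma}
\begin{proof}
We use the scalar product $\varphi(A^*B)$. The modular group fixes $\cN$, so there is a $\varphi$-preserving conditional expectation onto $\cN$. Hence $\cM=\cN\oplus\cN^\perp$ with $\cN^\perp\subseteq\cM$. For a finite partition of unity $\cP=(P_i)$ in $\cN$, the map $E_\cP(A):=\sum_iP_iAP_i$ is an orthogonal projection that preserves $\cN$ and $\cN^\perp$.

We claim that, for $A\in\cN^\perp$, every $\cP$ has a refinement $\cP'$ with
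\begin{equation}\label{eq:contract}
\|E_{\cP'}(A)\|_\varphi^2\le\tfrac34\|E_\cP(A)\|_\varphi^2 .
\end{equation}
We may assume that $A=E_\cP(A)\ne0$. Consider the weakly closed convex hull of all $UAU^*$ with $U$ unitary in $E_\cP(\cN)$. Its element $A_0$ of least norm lies in $\cN^\perp$ and commutes with $E_\cP(\cN)$.

For a projection $P\in\cN$ one has $(P\cN P)'\cap P\cM P=(\cN'\cap\cM)P$. Indeed, choose partial isometries $v_n\in\cN$ with $v_1=P$, $v_n^*v_n\le P$ and $\sum_nv_nv_n^*$ equal to the central support of $P$. An element $B$ of the left-hand side then extends to $\sum_nv_nBv_n^*\in\cN'\cap\cM$. It follows that $A_0\in\cN$, and so $A_0=0$.

Consequently some $U$ satisfies $\|UAU^*-A\|_\varphi>\|A\|_\varphi$, and we may take $U$ with finite spectrum. Let $\cP'$ be the common refinement of $\cP$ and the spectral projections of $U$. Since $E_{\cP'}(A)$ commutes with $U$, we get $\|A\|_\varphi<2\|A-E_{\cP'}(A)\|_\varphi$. This implies \eqref{eq:contract}.

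Apply \eqref{eq:contract} infinitely often to each member of a dense sequence in $\cN^\perp$. This gives refining partitions $\cP_n$ with $E_{\cP_n}\to0$ on $\cN^\perp$. An element of $\cM$ that commutes with all $\cP_n$ therefore belongs to $\cN$. So any maximal abelian subalgebra of $\cN$ containing all $\cP_n$ is maximal abelian in $\cM$.
\end{proof}

\subsection{An entropic Young inequality}

Without the quantum system, the next lemma is the entropic form of the sharp Young inequality. We follow the heat flow method of \cite{CLL}, which was adapted to quantum side information in \cite{DPT}.

\begin{lemma}\label{lem:young}
Let $u_1,u_2,u_3$ be real random variables with sum zero, such that $(u_1,u_2)$ has a bounded density with compact support. Let $X$ be a finite-dimensional quantum system whose state depends measurably on them. Then
\begin{equation}\label{eq:young}
I(u_1:u_2|X)+I(u_2:u_3|X)+I(u_3:u_1|X)\ge\tfrac32\ln\tfrac43 .
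\end{equation}
\end{lemma}
\begin{proof}
Write $u_k=e_k\cdot w$ with $w\in\R^2$ and unit vectors $e_1,e_2,e_3$ at mutual angles $2\pi/3$. Then $\frac23\sum_ke_ke_k^T$ is the identity. Let $\varrho(w)$ be the density of $w$ times the state of $X$. The conditional differential entropy is
\begin{equation}
h(w|X)=-\int\tr\varrho\ln\varrho\,\dd w-S(X).
\end{equation}
For $i\ne j$ we have $h(u_i,u_j|X)=h(w|X)+\ln(\sqrt3/2)$. So the left-hand side of \eqref{eq:young} equals $3\Gamma+\frac32\ln\frac43$, where
\begin{equation}
\Gamma:=\tfrac23\sum_kh(u_k|X)-h(w|X).
\end{equation}
We have to show that $\Gamma\ge0$. By continuity, we may assume that the states of $X$ are bounded below by a positive multiple of the identity.

Let $\varrho_t$ solve $\partial_t\varrho_t=\frac12\Delta\varrho_t$ with $\varrho_0=\varrho$, and let $\Gamma(t)$ be the corresponding value of $\Gamma$. The lower bound on the states and the Gaussian tails justify differentiation and integration by parts. They also show that $\Gamma(t)\to\Gamma$ as $t\to0$. For $A>0$ and self-adjoint $B$ put
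\begin{equation}
F(A,B):=\int_0^\infty\tr\big(B(A+\lambda)^{-1}B(A+\lambda)^{-1}\big)\,\dd\lambda .
\end{equation}
Since $F$ is quadratic in $B$,
\begin{equation}
\frac{\dd}{\dd t}h(w|X)=\frac12\sum_{i=1}^2\int F(\varrho_t,\partial_i\varrho_t)\,\dd w=\frac13\sum_{k=1}^3\int F(\varrho_t,e_k\cdot\nabla\varrho_t)\,\dd w .
\end{equation}
The matrix-valued density of $u_k$ is the integral of $\varrho_t$ over lines orthogonal to $e_k$, and it solves the one-dimensional heat equation. The function $F$ is homogeneous of degree one and jointly convex \cite[Thm.~3]{Lieb}, hence subadditive. It follows that
\begin{equation}
\frac{\dd}{\dd t}h(u_k|X)\le\frac12\int F(\varrho_t,e_k\cdot\nabla\varrho_t)\,\dd w .
\end{equation}
Therefore $\Gamma'(t)\le0$.

As $t\to\infty$, the mutual information between $X$ and the diffused variable tends to zero. Hence $h(w|X)=\ln(2\pi\e t)+o(1)$ and $h(u_k|X)=\frac12\ln(2\pi\e t)+o(1)$. Thus $\Gamma(t)\to0$, and $\Gamma\ge0$.
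\end{proof}

\end{document}
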